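# A short proof of the local-global principle for torsors under geometric prosolvable fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, without dévissage, of Saïdi's local-global principle for torsors under the prosolvable geometric fundamental group of a proper hyperbolic curve over a number field.

## §0. Introduction

Let $k$ be a number field, with algebraic closure $\bar k$ and absolute Galois group $G_k$. Fix a smooth, proper, geometrically connected curve $X$ over $k$ of genus at least $2$. After a choice of base point, the étale fundamental groups $\Delta=\pi_1(X_{\bar k})$ and $\Pi=\pi_1(X)$ fit into an exact sequence (cf. [Grothendieck], Exposé IX, Théorème 6.1)
$$1\to\Delta\to\Pi\to G_k\to 1. \tag{0.1}$$
By a *section* of such a sequence we mean a continuous homomorphism which splits it.

Assume that (0.1) has a section $s$, and let $G_k$ act on $\Delta$ by conjugation through $s$. For every prime $v$ of $k$, choose a decomposition group $G_{k_v}\subset G_k$. Restricting continuous cocycles defines maps of pointed sets $\operatorname{Res}_v:H^1(G_k,\Delta)\to H^1(G_{k_v},\Delta)$. Saïdi asked the following.

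**Question A.** Is a class in $H^1(G_k,\Delta)$ determined by its images under all the maps $\operatorname{Res}_v$?

Grothendieck's section conjecture would imply that it is (cf. [Saïdi], §0). The main theorem of [Saïdi] settles the corresponding question for the maximal prosolvable quotient $\Delta^{\mathrm{sol}}$ of $\Delta$, which inherits the action of $G_k$.

**Theorem B** (Saïdi). *For every set $S$ of primes of $k$ of density $1$, restriction defines an injection*
$$H^1(G_k,\Delta^{\mathrm{sol}})\hookrightarrow\prod_{v\in S}H^1(G_{k_v},\Delta^{\mathrm{sol}}).$$

The proof in [Saïdi] is an induction along the derived series of $\Delta$. It describes each graded piece as a projective limit of Tate modules, treats these by a finiteness theorem of Serre for the cohomology of $\ell$-adic Galois images, moves up the series by exact sequences of non-abelian cohomology, and passes to the limit. The method is extended to affine curves in [Saïdi1].

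Porowski has since answered Question A affirmatively, for all smooth curves and all sets of primes of density $1$ (cf. [Porowski], Theorem 1.1). He also reaches the prosolvable case by induction, starting from a stronger abelian statement which rests on Serre's theorem on homotheties in adelic Galois images.

We prove Theorem B in one step. Given two locally conjugate sections, we arrange that they agree at one prime and consider all the local conjugating elements together. **These elements generate a perfect group** in each finite quotient. In a prosolvable group they are therefore trivial, and the two sections are equal. This argument, which we have not found in the literature, is given in §2.

The abelian case is proved from standard facts in §1. That result is due to Serre, as are the ideas of applying Chebotarev's theorem to it and of examining Frobenius eigenvalues on a Lie algebra (cf. [Serre]). Stating it in terms of fixed points removes the need for any cohomological theorem. The use of jacobians of étale covers, and of the finiteness of their local torsion, comes from [Saïdi].

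## §1. Tate modules and affine Galois actions

Deleting the archimedean primes from $S$ only strengthens Theorem B, so from now on $S$ is a set of *finite* primes of density $1$. A *decomposition group above $S$* is any conjugate in $G_k$ of a group $G_{k_v}$ with $v\in S$. For an abelian variety $A$ over $k$, let $TA=\varprojlim_n A(\bar k)[n]=\prod_\ell T_\ell A$ be its Tate module.

We rely on the following classical facts.

**(a)** The union of the decomposition groups above $S$ is dense in $G_k$. Indeed, by Chebotarev's theorem, each conjugacy class of a finite quotient of $G_k$ is the Frobenius class of a set of primes of positive density, and such a set meets $S$.

**(b)** (Weil) Let $v\nmid\ell$ be a prime of good reduction for $A$, with residue field of order $q$. The eigenvalues on $T_\ell A$ of a Frobenius element at $v$ are algebraic numbers, of absolute value $\sqrt q$ in every complex embedding (cf. [Mumford], §21, and [Serre-Tate], §1).

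**(c)** For every finite prime $v$, the torsion subgroup of $A(k_v)$ is finite (cf. [Mattuck], Theorem 7).

**(d)** A closed subgroup $\Gamma\subset \mathrm{GL}_n(\mathbb Z_\ell)$ has a Lie algebra. This is a $\mathbb Q_\ell$-subspace $\mathfrak g\subset \mathrm M_n(\mathbb Q_\ell)$, stable under conjugation by $\Gamma$, such that the matrix exponential maps some neighbourhood of $0$ in $\mathfrak g$ onto a neighbourhood of $1$ in $\Gamma$ (cf. [Serre1], Part II, Chapter V, especially §9).

**(e)** If $Y$ is a smooth, proper, geometrically connected curve over $k$ with jacobian $J$, then $\pi_1(Y_{\bar k})^{\mathrm{ab}}\cong TJ$ as $G_k$-modules (cf. [Tamagawa], Remark 1.3).

Here and below, abelianizations are taken in the category of profinite groups.

Put $R=\operatorname{Ker}(\Delta\to\Delta^{\mathrm{sol}})$ and $\Pi^{(\mathrm{sol})}=\Pi/R$. Dividing (0.1) by $R$ gives
$$1\to\Delta^{\mathrm{sol}}\to\Pi^{(\mathrm{sol})}\to G_k\to 1. \tag{1.1}$$

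**Lemma 1.1.** *Let $\alpha$ be a section of (1.1), and let $M$ be an open subgroup of $\Delta^{\mathrm{sol}}$ normalised by $\alpha(G_k)$. Then $M^{\mathrm{ab}}$, with $G_k$ acting by conjugation through $\alpha$, is isomorphic to the Tate module of an abelian variety over $k$.*

*Proof.* The preimage of $M\alpha(G_k)$ in $\Pi$ is open and maps onto $G_k$. It is thus the fundamental group of a finite étale cover $Y$ of $X$, geometrically connected over $k$, and $\pi_1(Y_{\bar k})/R=M$. The group $\Delta/\overline{[R,R]}$ is prosolvable, so $R=\overline{[R,R]}$. Hence $\pi_1(Y_{\bar k})^{\mathrm{ab}}=M^{\mathrm{ab}}$, and (e) applies. $\square$

An *affine action* of $G_k$ on $TA$ is a continuous action on the underlying space of the form $g*y=c(g)+gy$, where $c(g)\in TA$ and $gy$ denotes the usual Galois action.

**Proposition 1.2.** *Suppose that, for some affine action of $G_k$ on $TA$, every decomposition group above $S$ has a fixed point. Then $G_k$ has a fixed point, and it is the only fixed point of each of these groups.*

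*Proof.* Two fixed points of a decomposition group at $v$ differ by an element of $\varprojlim_n A(k_v)[n]$, which is zero by (c). So it is enough to find a point fixed by $G_k$, and we may do this separately in each factor $T=T_\ell A$. Let $\Gamma$ be the image of $G_k$ in the group of affine automorphisms of $T$.

The set of $g\in G_k$ having a fixed point in $T$ is closed, being the projection of the compact set $\{(g,y)\in G_k\times T: g*y=y\}$. By (a), it is all of $G_k$. In particular, *$\Gamma$ contains no non-trivial translation.*

Let $\varphi\in\Gamma$ be the image of a Frobenius element as in (b). Take a fixed point of $\varphi$ as the origin of $T$, so that $\varphi$ is linear. We show that $\Gamma$ fixes this origin.

Represent the map $y\mapsto uy+b$ by the matrix $\left(\begin{smallmatrix}u&b\\0&1\end{smallmatrix}\right)$, and put $V=T\otimes_{\mathbb Z_\ell}\mathbb Q_\ell$. The Lie algebra $\mathfrak g$ of the compact group $\Gamma$ consists of matrices $\left(\begin{smallmatrix}a&b\\0&0\end{smallmatrix}\right)$, which we write as pairs $(a,b)\in\operatorname{End}(V)\oplus V$. It is stable under conjugation by $\varphi$, which is the map
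$$(a,b)\mapsto(\varphi a\varphi^{-1},\ \varphi b).$$
By (b), the eigenvalues of this map on $V$ have complex absolute value $\sqrt q$. Those on $\operatorname{End}(V)$ are quotients of two of them, and so have absolute value $1$. The two characteristic polynomials are therefore coprime, whence
$$\mathfrak g=(\mathfrak g\cap\operatorname{End}(V))\oplus(\mathfrak g\cap V).$$
The exponential of $(0,b)$ is the translation by $b$. As $\Gamma$ contains no non-trivial translation, (d) gives $\mathfrak g\cap V=0$. Thus $\mathfrak g\subset\operatorname{End}(V)$, and by (d) again the stabiliser of $0$ is open in $\Gamma$.

The $\Gamma$-orbit of $0$ is then finite, so it is fixed pointwise by $\varphi^m$ for some $m\ge1$. By (b), $1$ is not an eigenvalue of $\varphi^m$. Hence the orbit is $\{0\}$. $\square$

## §2. Proof of Theorem B

A continuous cocycle $a:G_k\to\Delta^{\mathrm{sol}}$ defines the section $g\mapsto a(g)s(g)$ of (1.1), where $s$ also denotes the section induced by $s$. Two cocycles are cohomologous on a closed subgroup of $G_k$ exactly when their sections are $\Delta^{\mathrm{sol}}$-conjugate on that subgroup. So let $\alpha$ and $\beta$ be any two sections of (1.1) which are $\Delta^{\mathrm{sol}}$-conjugate on $G_{k_v}$ for every $v\in S$.

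After conjugating $\beta$ by an element of $\Delta^{\mathrm{sol}}$, we may assume that $\alpha$ and $\beta$ agree on $G_{k_v}$ for one $v\in S$. We claim that then $\alpha=\beta$.

Let $G_k$ act on the space $\Delta^{\mathrm{sol}}$ by
$$g*x=\beta(g)\,x\,\alpha(g)^{-1}.$$
Then $g$ fixes $x$ if and only if $\beta(g)=x\alpha(g)x^{-1}$. Moreover,
$$g*x=(g*1)\cdot\alpha(g)x\alpha(g)^{-1}. \tag{2.1}$$
Consider the set of all local conjugating elements,
$$F=\{x\in\Delta^{\mathrm{sol}} : x\text{ is fixed by some decomposition group above }S\}.$$
If a subgroup $D$ fixes $x$, then $gDg^{-1}$ fixes $g*x$. So $F$ is stable under $G_k$, and every decomposition group above $S$ fixes a point of $F$. By our normalisation $1\in F$, and hence $g*1\in F$ for all $g$.

Let $N$ be an open subgroup of $\Delta^{\mathrm{sol}}$ which is normal in $\Pi^{(\mathrm{sol})}$, and let $M$ be the open subgroup generated by $N$ and $F$. For $x\in F$, formula (2.1) gives
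$$\alpha(g)x\alpha(g)^{-1}=(g*1)^{-1}(g*x)\in M.$$
Thus $\alpha(G_k)$ normalises $M$, and $M^{\mathrm{ab}}$ is a Tate module by Lemma 1.1. By (2.1) again, the action $*$ preserves $M$ and induces an affine action on $M^{\mathrm{ab}}$.

Since $F\subset M$, every decomposition group above $S$ has a fixed point in $M^{\mathrm{ab}}$. By Proposition 1.2 all these fixed points coincide, so $F$ maps to a single point of $M^{\mathrm{ab}}$. That point is $0$, because $1\in F$.

The finite group $M/N$ is generated by the image of $F$, so its abelianization is trivial. It is also solvable, being a subgroup of $\Delta^{\mathrm{sol}}/N$. Hence $M/N$ is trivial, that is, $F\subset N$.

The subgroups $N$ have trivial intersection, so $F=\{1\}$. Therefore $\beta(g)\alpha(g)^{-1}=g*1=1$ for all $g\in G_k$, as claimed. $\square$

## References

[Grothendieck] Grothendieck, A., *Revêtements étales et groupe fondamental* (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

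[Mattuck] Mattuck, A., Abelian varieties over $p$-adic ground fields, Ann. of Math. (2) 62 (1955), 92–119.

[Mumford] Mumford, D., *Abelian varieties*, Oxford University Press, 1970.

[Porowski] Porowski, W., Locally conjugate Galois sections, arXiv:2312.08005.

[Saïdi] Saïdi, M., A local-global principle for torsors under geometric prosolvable fundamental groups, Manuscripta Math. 145 (2014); arXiv:1510.06862.

[Saïdi1] Saïdi, M., A local-global principle for torsors under geometric prosolvable fundamental groups II, arXiv:2109.14887.

[Serre] Serre, J.-P., Sur les groupes de congruence des variétés abéliennes, I and II, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 3–20, and 35 (1971), 731–737.

[Serre1] Serre, J.-P., *Lie algebras and Lie groups*, second edition, Lecture Notes in Math. 1500, Springer, 1992.

[Serre-Tate] Serre, J.-P., Tate, J., Good reduction of abelian varieties, Ann. of Math. (2) 88 (1968), 492–517.

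[Tamagawa] Tamagawa, A., The Grothendieck conjecture for affine curves, Compositio Math. 109 (1997), 135–194.
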